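\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Monostable optomechanical nonreciprocity with power-independent forward transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two optical modes and one mechanical mode suffice for a passive optical diode that needs no initialization and whose working range has no upper power limit. Two cavities sit in the arms of a Mach-Zehnder interferometer with one balanced and one unbalanced coupler, and they push the mechanical mode in opposite directions. For a resonant drive, the forward transmission is independent of the power $P$ and, apart from intrinsic loss, can be set arbitrarily close to unity. The backward transmission decreases monotonically, asymptotically as $P^{-2/3}$. For a slow, overdamped mechanical mode, we prove that these values are reached from every initial state at every power. For arbitrary mechanical parameters, where self-oscillation may occur, the forward result is unchanged and the instantaneous backward transmission obeys a bound proportional to $P^{-2/5}$, with an optimal exponent. We also derive a tolerance to detuning and phase modulation. All results are analytical and refer to the mean-field dynamics.
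\end{abstract}

\maketitle

\section{Introduction}

Radiation pressure offers a route to nonreciprocal optical components that need no magnetic field~\cite{Aspelmeyer,Verhagen}. For weak signals, the direction of transport can be selected by a strong control beam, either through optomechanically induced transparency~\cite{Hafezi,Ruesink} or through a synthetic magnetic flux~\cite{Fang}. A strong signal needs no control beam, because it can displace the mechanical element by an amount that depends on its own direction~\cite{Manipatruni}.

Xu \textit{et al.}~\cite{Xu} studied the latter mechanism in two coupled cavities, one of which contains a mechanical mode. They identified an impedance-matching condition that must be broken for nonreciprocity to appear, and found an isolation of 19~dB with a forward transmission of 0.28. They left two problems open. The isolation depends strongly on the power, and the bistable system has to be steered to the correct branch before each use. The sensitivity to power persists when optical gain is added~\cite{Song}. Recently, Dong \textit{et al.}~\cite{Dong} used a three-mode parametric interaction to obtain a forward transmission of up to 0.9 and zero backward transmission between two threshold powers. Their scheme avoids sweeps of power and detuning. However, the transmitting state coexists with an opaque one, and a transient force is applied in their calculations to reach it.

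Other nonlinear diodes face similar restrictions. A single Fano resonator obeys the bound of Sounas and Al\`u~\cite{Sounas},
\begin{equation}\label{SA}
T_{21}\le \frac{4\Lambda}{(1+\Lambda)^2},
\end{equation}
where $T_{21}$ is the forward transmission and the nonreciprocal intensity range $\Lambda$ is the ratio of the switching powers in the two directions. A recent superconducting device of this type reaches a contrast of 53~dB, with a power window of 2.1--2.4~dB at fixed frequency~\cite{MacKay}. Two cascaded resonators evade Eq.~(\ref{SA})~\cite{Soric} and have given nearly unit transmission over about 6~dB~\cite{Yang}. A range of 20~dB has been proposed with active feedback~\cite{Tang}. Kerr ring isolators~\cite{DelBino,White} perform a different task, since they reject backward light while a forward pump is held on the power-shifted resonance.

Here we solve both problems of Ref.~\cite{Xu} without adding a mode, a pump, or gain. We couple the mechanical mode to both cavities with opposite signs, and place the asymmetry in the couplers that feed them. Two ingredients are known. Direction-dependent splitting in a Kerr Mach-Zehnder interferometer was used for isolation by Singh and K\"artner~\cite{Singh}, although a pure Kerr phase gives a transmission that oscillates with power. It is also well known that the bright port of a balanced interferometer exerts no mean differential radiation pressure~\cite{Caves}. In our system this cancellation holds for any motion of the mechanical mode, while backward light pushes both cavities steadily away from resonance. To our knowledge, this is the first passive few-mode diode shown to combine nearly unit forward transmission, an unbounded power range, and convergence from every initial state.

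Section~II sets up the model and gives its steady states and their linear stability. Section~III treats the full nonlinear dynamics in both directions and discusses parameters and tolerances. Section~IV contains the conclusions.

\section{Theoretical model}

Port 1 feeds a 50:50 coupler, whose outputs drive two identical two-sided cavities $a_1$ and $a_2$. The far sides of the cavities are joined to port 2 by a second coupler with amplitude coefficients
\begin{equation}
c_{1,2}=\sqrt{(1\pm\beta)/2},\qquad 0<\beta\le1 .
\end{equation}
The spare port of each coupler is terminated by an absorber, and the arms are phased for constructive interference. The cavities share one mechanical mode, with Hamiltonian ($\hbar=1$)
\begin{align}
H={}&\omega_c(a_1^\dagger a_1+a_2^\dagger a_2)+\tfrac12\omega_m(q^2+p^2)\notag\\
&-gq\,(a_1^\dagger a_1-a_2^\dagger a_2).
\end{align}
Opposite couplings of this kind occur for a movable wall between two cavities and in the photon see-saw~\cite{Li}. Each cavity loses energy at the total rate $2\kappa$, of which $\eta\kappa$ passes through each side, with $0<\eta\le1$. The mechanical damping rate is $\gamma_m>0$.

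As in Ref.~\cite{Xu}, we consider strong driving and weak single-photon coupling, and use the mean-field approximation. In the frame rotating at $\omega_c$, the mean fields $\alpha_j$ and the mean displacement obey
\begin{gather}
\dot\alpha_{1,2}=-(\kappa\mp igq)\alpha_{1,2}+\sqrt{\eta\kappa}\Big(\frac{s_1}{\sqrt2}+c_{1,2}s_2\Big),\\
\ddot q+\gamma_m\dot q+\omega_m^2q=\omega_mg\,(|\alpha_1|^2-|\alpha_2|^2),
\end{gather}
where $s_j$ is the amplitude incident on port $j$. By the input-output relations~\cite{Gardiner}, the transmitted amplitude is $\sqrt{\eta\kappa}(c_1\alpha_1+c_2\alpha_2)$ for forward input ($s_2=0$) and $\sqrt{\eta\kappa/2}(\alpha_1+\alpha_2)$ for backward input ($s_1=0$).

We write the input as $Sf(t)$, with $|f|\le1$ and peak power $P=\hbar\omega_cS^2$. Let $d_j=1/\sqrt2$ for forward input and $d_j=c_j$ for backward input. From now on time is measured in units of $1/\kappa$, and we set
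\begin{gather}
\alpha_j=\sqrt{\frac{\eta}{\kappa}}\,Sd_jA_j,\quad y=\frac{gq}{\kappa},\quad
\Omega=\frac{\omega_m}{\kappa},\quad\Gamma=\frac{\gamma_m}{\kappa},\notag\\
w=\frac{P}{P_0},\qquad P_0=\frac{\hbar\omega_c\,\omega_m\kappa^2}{\beta\eta g^2}.\label{P0}
\end{gather}
The equations of motion become
\begin{gather}
\dot A_{1,2}=-(1\mp iy)A_{1,2}+f,\label{A}\\
\ddot y+\Gamma\dot y+\Omega^2y=\frac{\Omega^2w}{\beta}\big(d_1^2|A_1|^2-d_2^2|A_2|^2\big).\label{y}
\end{gather}
In either direction, the transmitted power divided by $P$ is
\begin{equation}\label{T}
T(t)=\tfrac12\eta^2\,|c_1A_1+c_2A_2|^2 .
\end{equation}
We denote it by $T_{21}$ for forward input and by $T_{12}$ for backward input. The direction enters only through the weights $d_j$ in the force.

For a resonant continuous wave, $f=1$, a steady state has $A_1=A_2^*=1/(1-iy)$. In the forward direction the force vanishes, so that $y=0$ and
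\begin{equation}\label{T21}
T_{21}=\eta^2T_0,\qquad T_0=\tfrac12\big(1+\sqrt{1-\beta^2}\big).
\end{equation}
In the backward direction, $c_1^2-c_2^2=\beta$ gives
\begin{equation}\label{T12}
y(1+y^2)=w,\qquad T_{12}=\eta^2\,\frac{T_0+(1-T_0)y^2}{(1+y^2)^2}.
\end{equation}
The cubic is strictly increasing in $y$, so there is exactly one steady state at each power. Since $T_0\ge1/2$, the transmission $T_{12}$ decreases strictly with $w$. Using $(1+y^2)^{3/2}\ge w$, we find for the isolation $I=T_{21}/T_{12}$
\begin{equation}\label{I}
\frac1I=\frac{1+ry^2}{(1+y^2)^2}\le w^{-4/3}+r\,w^{-2/3},
\end{equation}
where $r=(1-T_0)/T_0$. Any prescribed isolation therefore holds at all powers above a threshold. Moreover, $T_0\to1$ as $\beta\to0$, at the cost of a threshold that grows as $P_0\propto(1-T_0)^{-1/2}$.

Neither the number of optical modes nor the limit $T_0\to1$ can be improved. With one dispersively coupled optical mode, the direction only rescales the drive, so the steady-state curves satisfy $T_{12}(P)=T_{21}(\Lambda P)$ for some constant $\Lambda$. The same holds for the system of Ref.~\cite{Xu}. A constant forward transmission then forces the same constant backward transmission. Also, a steady state with exactly unit transmission dissipates nothing, and its time reverse is a backward steady state with unit transmission~\cite{Fernandes}. A monostable diode of this kind must therefore have $T_{21}<1$.

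We next examine linear stability. For $f=1$, the difference $A_1-A_2^*$ decays as $e^{-t}$ whatever $y(t)$ is. The forward force is linear in this difference, so the forward steady state is stable. For backward input we may put $A_1=A_2^*=A$, which leaves
\begin{equation}\label{red}
\dot A=-(1-iy)A+1,\quad \ddot y+\Gamma\dot y+\Omega^2y=\Omega^2w|A|^2 .
\end{equation}
Perturbations of the steady state proportional to $e^{\zeta t}$ satisfy
\begin{equation}
\zeta^2+\Gamma\zeta+\Omega^2+\frac{2\Omega^2y^2}{(\zeta+1)^2+y^2}=0 .
\end{equation}
All eigenvalues have negative real parts at $w=0$, and $\zeta=0$ is never a root. For a root $\zeta=i\xi$ with real $\xi\ne0$, the imaginary part of this equation gives
\begin{equation}
\Gamma=\frac{4\Omega^2y^2}{(1-y^2+\xi^2)^2+4y^2}\le\Omega^2 .
\end{equation}
Hence no eigenvalue crosses the imaginary axis, and the steady state is stable at every power, provided that
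\begin{equation}\label{lin}
\omega_m^2<\kappa\gamma_m .
\end{equation}

\section{Nonreciprocal transmission}

A unique and linearly stable steady state may still coexist with self-oscillations~\cite{Marquardt}. To remove the need for initialization, we must control all trajectories. We allow signals of the form
\begin{equation}\label{sig}
f=F(t)e^{i\chi(t)},\qquad F\ \text{real},\quad |F|\le1,\quad|\dot\chi|\le\delta .
\end{equation}
Thus $\kappa\delta$ bounds the instantaneous frequency offset from the cavities.

Equation~(\ref{A}) gives $d|A_j|/dt\le1-|A_j|$, so the force in Eq.~(\ref{y}) is bounded and every trajectory is bounded. Let $G$ be the Green function of the mechanical mode, which solves $\ddot G+\Gamma\dot G+\Omega^2G=0$ with $G(0)=0$ and $\dot G(0)=\Omega^2$. Its norm $M=\int_0^\infty|G|\,d\tau$ equals $1$ for $\Gamma\ge2\Omega$, and $\coth[\pi\Gamma/(2\sqrt{4\Omega^2-\Gamma^2})]$ otherwise.

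\textit{Forward input.} Integration of Eq.~(\ref{A}) gives
\begin{equation}
A_{1,2}(t)=\int_0^te^{-\tau\pm i\Phi(\tau)}f(t-\tau)\,d\tau+O(e^{-t}),
\end{equation}
with $\Phi(\tau)=\int_{t-\tau}^ty\,dt'$. Up to terms of order $e^{-t}$,
\begin{align}
|A_1|^2-|A_2|^2=-2\iint&e^{-\tau-\tau'}\,\mathrm{Im}[f(t-\tau)f^*(t-\tau')]\notag\\
&\times\sin[\Phi(\tau)-\Phi(\tau')]\,d\tau\,d\tau' .
\end{align}
The imaginary part is at most $\delta|\tau-\tau'|$ in modulus. Let $Y=\limsup_{t\to\infty}|y|$. At fixed $\tau$ and $\tau'$, the upper limit of the modulus of the sine is at most $Y|\tau-\tau'|$. Since $\iint e^{-\tau-\tau'}(\tau-\tau')^2d\tau\,d\tau'=2$, dominated convergence gives $\limsup\big||A_1|^2-|A_2|^2\big|\le4\delta Y$. Equation~(\ref{y}) then yields $Y\le(2Mw\delta/\beta)Y$. Consequently $y\to0$ from every initial state whenever
\begin{equation}\label{fwd}
2Mw\delta<\beta .
\end{equation}
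By Eq.~(\ref{A}), the transmitted amplitude then approaches
\begin{equation}
S\eta\sqrt{T_0}\int_0^te^{-\tau}f(t-\tau)\,d\tau ,
\end{equation}
which is the response of a linear cavity.

For $\delta=0$, condition (\ref{fwd}) is always met. The forward response to a resonant carrier with arbitrary amplitude modulation is thus linear at every power and for all mechanical parameters. For $\Gamma\ge2\Omega$ and small $\delta$, the condition is also nearly necessary. Indeed, $f=e^{i\delta t}$ gives $|A_{1,2}|^2=1/[1+(\delta\mp y)^2]$ at constant $y$, so the state $y=0$ is statically unstable for $2w\delta>\beta(1+\delta^2)^2$.

\textit{Backward input, convergence to the steady state.} Let $f=1$. We will show that every initial state converges to the steady state (\ref{T12}) if
\begin{equation}\label{glob1}
w<\frac{\kappa\gamma_m}{2\omega_m^2},
\end{equation}
and that it does so \emph{at every power} if
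\begin{equation}\label{glob2}
\gamma_m\ge2\omega_m,\qquad\kappa\ge200\,\omega_m .
\end{equation}

Call a trajectory complete if it is defined and bounded for all $-\infty<t<\infty$. The limit set of any bounded trajectory consists of complete ones~\cite{Khalil}. It is therefore enough to show that the steady state is the only complete trajectory. Every complete trajectory has $A_1=A_2^*=A$ and $|A|\le1$, and it obeys Eq.~(\ref{red}).

Put $\bar A=1/(1-iy)$ and $B=A-\bar A$, so that
\begin{equation}\label{B}
\dot B=-(1-iy)B-i\dot y\bar A^2 .
\end{equation}
Suppose that $|A|\le m$ and $|\bar A|\le m$ at all times, and define
\begin{equation}
V=\frac{\dot y^2}{2\Omega^2}+\frac{y^2}{2}-w\arctan y+\frac wm|B|^2 .
\end{equation}
From Eqs.~(\ref{red}) and (\ref{B}),
\begin{align}
\dot V={}&-\frac{\Gamma}{\Omega^2}\dot y^2+w\dot y\,(|A|^2-|\bar A|^2)\notag\\
&-\frac{2w}{m}|B|^2+\frac{2w}{m}\dot y\,\mathrm{Im}(\bar A^2B^*)\notag\\
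\le{}&-\frac{\Gamma}{\Omega^2}\dot y^2+4wm|\dot y||B|-\frac{2w}{m}|B|^2 .
\end{align}
The last line is negative definite in $(|\dot y|,|B|)$ if
\begin{equation}\label{crit}
2wm^3\Omega^2<\Gamma .
\end{equation}
In that case the invariance principle~\cite{Khalil} shows that the limit sets for $t\to\pm\infty$ consist of trajectories with $\dot y=B=0$. The only such trajectory is the steady state. Then $V$ has the same value at both ends, so it is constant, and the trajectory is the steady state itself. The choice $m=1$ proves the claim under condition (\ref{glob1}).

To reach all powers, we need $m=O(w^{-1/3})$. Under condition (\ref{glob2}), the mechanical mode has two real decay rates $\mu\le\mu'$, with $\mu\mu'=\Omega^2$, $\mu+\mu'=\Gamma$, and $\mu\le\Omega\le1/200$. The function $G$ is the convolution of $\mu e^{-\mu\tau}$ and $\mu'e^{-\mu'\tau}$, so $0\le G\le\mu$. On a complete trajectory,
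\begin{gather}
y(t)=w\int_0^\infty G(\tau)|A(t-\tau)|^2d\tau\ge0,\label{yG}\\
\dot y+\mu y=w\mu\mu'\int_0^\infty e^{-\mu'\tau}|A(t-\tau)|^2d\tau\ge0.\label{slow}
\end{gather}
With $R=\sqrt{1+y^2}=1/|\bar A|$, these imply $R(t-\tau)\le e^{\mu\tau}R(t)$ for $\tau\ge0$.

We first bound $R$ from below. The kernel $k(\tau)=G(\tau)e^{-2\mu\tau}$ vanishes at $0$ and $\infty$ and has a single maximum. Hence $\int|k'|\,d\tau\le2\mu$, while
\begin{equation}
K\equiv\int_0^\infty k\,d\tau=\frac13\,\frac{\mu'}{\mu'+2\mu}\ge\frac19 .
\end{equation}
Evaluate the identity $1=\dot A+(1-iy)A$ at time $t-\tau$, multiply by $k(\tau)$, and integrate the first term on the right by parts. Using $|A|\le1$, the Cauchy-Schwarz inequality, and Eq.~(\ref{yG}), we obtain
\begin{align}
K&\le2\mu+R(t)\int_0^\infty G(\tau)e^{-\mu\tau}|A(t-\tau)|\,d\tau\notag\\
&\le2\mu+R(t)\sqrt{Ky(t)/w}.
\end{align}
Since $\sqrt K-2\mu/\sqrt K\ge1/3-6\mu>0.3$, we have $R^3\ge R^2y\ge0.09\,w$ at all times. Thus $R_0\equiv\inf_tR$ satisfies
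\begin{equation}\label{R0}
R_0^3\ge0.09\,w .
\end{equation}

We now bound $|A|$ from above. Let $\theta=\operatorname{arccot}y\in(0,\pi/2]$. Then $|\bar A|=\sin\theta\le\theta\le\pi/(2R_0)$ and $|\dot y||\bar A|^2=|\dot\theta|$. Equation~(\ref{slow}) gives $\dot\theta\le\mu y/R^2\le\mu/R_0$, and therefore $|\dot\theta|\le2\mu/R_0-\dot\theta$. Solving Eq.~(\ref{B}) and integrating by parts,
\begin{align}
|B(t)|&\le\int_0^\infty e^{-\tau}|\dot\theta(t-\tau)|\,d\tau\notag\\
&\le\frac{2\mu}{R_0}-\theta(t)+\int_0^\infty e^{-\tau}\theta(t-\tau)\,d\tau .
\end{align}
It follows that $|A|\le\sin\theta+|B|\le(\pi/2+2\mu)/R_0$, so we may take $m=1.6/R_0$. By Eq.~(\ref{R0}), $wm^3<46$. Finally, $\Omega^2/\Gamma<\mu\le1/200$, so criterion (\ref{crit}) holds for every $w$. This proves the claim under condition (\ref{glob2}).

Condition (\ref{glob2}) also implies Eq.~(\ref{lin}). In this regime, the steady states in both directions are therefore globally asymptotically stable at every power.

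\textit{Backward input, arbitrary mechanical parameters.} A weakly damped mechanical mode may self-oscillate under backward input. We now show that strong light is blocked nonetheless. Consider a signal (\ref{sig}) with $\delta\le\beta/10$ and $|\dot f|\le1$ for $t>0$, and put $\nu=\max(1,\Gamma,\Omega)$. Then
\begin{equation}\label{peak}
T_{12}(t)\le C\eta^2\left(\frac{\nu^3}{\Omega^2w}\right)^{2/5},
\end{equation}
where $C$ is an absolute constant, which we do not optimize. If the cavities are initially empty, this holds for all $t\ge0$, whatever the mechanical state. For a general initial state, it holds for the upper limit as $t\to\infty$.

Let $m$ now denote the supremum of $|A_1|$ in the first case and its upper limit in the second. The difference $D=A_1e^{-i\chi}-A_2^*e^{i\chi}$ obeys
\begin{equation}
\dot D=-(1-iy-i\dot\chi)D-2i\dot\chi A_1e^{-i\chi}.
\end{equation}
Thus $|D|$ is at most $2\delta m\le0.2\beta m$, in the same sense. If $m=0$ there is nothing to prove. Otherwise, for all $t\ge0$ in the first case and all large $t$ in the second,
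\begin{equation}\label{A2}
|A_1|\le1.01m,\qquad|A_2|\le|A_1|+0.205\beta m .
\end{equation}
Choose $t_2$ with $|A_1(t_2)|\ge3m/4$, taking it sufficiently late in the second case. Let $[t_1,t_2]$ be the longest interval of length at most $1$, ending at $t_2$, on which $|A_1|\ge m/2$. Either $|A_1(t_1)|=m/2$ or $t_2-t_1=1$, and in both cases $e^{t_1-t_2}|A_1(t_1)|\le m/2$. With $\phi=\int y\,dt$, Eq.~(\ref{A}) gives
\begin{equation}\label{osc}
\frac m4\le\left|\int_{t_1}^{t_2}e^{t-t_2}f(t)\,e^{-i\phi(t)}dt\right| .
\end{equation}
On this interval, $|A_2|^2\le(1+0.41\beta)^2|A_1|^2\le(1+\beta)|A_1|^2$. Since $c_2^2\le1/2$, Eq.~(\ref{y}) yields
\begin{equation}\label{force}
\ddot y+\Gamma\dot y+\Omega^2y\ge\lambda\equiv\Omega^2wm^2/8 .
\end{equation}

A large force makes the phase in Eq.~(\ref{osc}) oscillate rapidly. To quantify this, we adapt the proof of van der Corput's lemma~\cite{Stein}. Divide $[t_1,t_2]$ into at most $2\nu$ pieces of length at most $1/\nu$, and measure time from the start of a given piece. Let $h$ solve $\ddot h+\Gamma\dot h+\Omega^2h=0$ with $h(0)=1$ and $\dot h(0)=0$. On the piece, $-\Omega^2t\le\dot h\le0$, so $1/2\le h\le1$. With $z=y/h$ and $d\sigma=e^{-\Gamma t}h^{-2}dt$, Eq.~(\ref{force}) becomes
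\begin{equation}
\frac{d^2z}{d\sigma^2}=e^{2\Gamma t}h^3(\ddot y+\Gamma\dot y+\Omega^2y)\ge\frac\lambda8 .
\end{equation}
Hence $z$ has at most two intervals of monotonicity. On each, the set $|z|\le\rho$ has length at most $2\sqrt{8\rho/\lambda}$ in $\sigma$, and $dt/d\sigma\le e$.

The rest of the piece consists of at most four intervals on which $z$ is monotonic and $|z|\ge\rho$. There $he^{-i\phi}=(i/z)\,d(e^{-i\phi})/dt$, and integration by parts bounds each integral by $2/\rho$. On every subinterval of the piece, therefore,
\begin{equation}
\left|\int he^{-i\phi}dt\right|\le\frac8\rho+4e\sqrt{\frac{8\rho}{\lambda}}\le39\,\lambda^{-1/3},
\end{equation}
where we have chosen $\rho=\lambda^{1/3}$.

The remaining factor in Eq.~(\ref{osc}) is $e^{t-t_2}f/h$, whose modulus and total variation on the piece are bounded by absolute constants. One more integration by parts and a sum over the pieces give $m\le C'\nu(\Omega^2wm^2)^{-1/3}$, with $C'$ absolute. Solving for $m$ and using Eqs.~(\ref{T}) and (\ref{A2}) proves Eq.~(\ref{peak}).

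The exponent $2/5$ cannot be increased in the bound for all $t\ge0$. Switch on $f=1$ with empty cavities and the mechanical mode at rest. Put $\ell=(\Omega^2w)^{-1/5}$, $t=\ell\tilde t$, $A=\ell\tilde A$, and $y=\tilde y/\ell$. Equation~(\ref{red}) becomes
\begin{equation}
\tilde A'=-(\ell-i\tilde y)\tilde A+1,\quad
\tilde y''+\Gamma\ell\tilde y'+\Omega^2\ell^2\tilde y=|\tilde A|^2 .
\end{equation}
As $\ell\to0$, the solution converges on bounded intervals to that for $\ell=0$, which has $\mathrm{Re}\,\tilde A>0$ at small $\tilde t>0$. Since $T_{12}\ge\eta^2T_0(\mathrm{Re}\,A)^2$, the peak transmission is at least a constant times $\ell^2\propto w^{-2/5}$. The leakage at switch-on thus scales exactly as $P^{-2/5}$, and it too becomes a vanishing fraction of the input.

\textit{Parameters and tolerances.} Take $\eta=1$ and a 64:36 coupler, for which $\beta=0.28$. Equations~(\ref{T21}) and (\ref{I}) give $T_{21}=0.98$, with $I\approx19$~dB at $w=30$ and $I\approx35$~dB at $w=1010$. The isolation exceeds 20~dB for all $w\ge35$. At the same forward transmission, Eq.~(\ref{SA}) allows a single resonator a range of only 1.2~dB.

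For an absolute scale, we use the optical parameters of Ref.~\cite{Xu}: $\omega_c/2\pi=200$~THz, $\kappa/2\pi=0.5$~GHz, and $\eta=0.7$. We choose $\beta=0.6$, $\omega_m/2\pi=2$~MHz, $\gamma_m=2\omega_m$, and $g/2\pi=30$~kHz, which satisfy condition (\ref{glob2}). Then $P_0\approx1.1$~mW and $T_{21}\approx0.44$, and the isolation exceeds 20~dB at all powers above 72~mW. Thermal motion is not included in our equations. Equipartition gives $\langle y^2\rangle\approx0.01$ at room temperature for these values, so the thermal detuning is small compared with the linewidth.

The absence of an upper power limit relies on exact balance, and imperfections restore a finite limit. For $\beta=0.28$, $M=1$, and $\delta=10^{-5}$, Eq.~(\ref{fwd}) guarantees linear forward transmission for $w<1.4\times10^4$. If the first coupler has a power imbalance $\beta'$, forward light obeys Eq.~(\ref{red}) with $w$ replaced by $|\beta'|w/\beta$. The forward transmission then stays flat for $w\ll\beta/|\beta'|$.

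More generally, assume condition (\ref{glob2}) and fix any finite power interval. Global convergence then survives all sufficiently small mismatches of the frequencies, decay rates, couplings, and couplers. To see this, note that all trajectories of the perturbed systems enter a common ball, by the boundedness argument above. In the ideal system, this ball is carried into any given neighborhood of the steady state within a uniform time. Continuous dependence on parameters extends this to the perturbed systems, and linear stability gives each of them a single attracting state in that neighborhood, close to the ideal one.

\section{Conclusions}

We have shown that a three-mode optomechanical system can act as a diode for strong light without bistability and without a restricted power window. Its forward transmission is constant and, apart from intrinsic loss, arbitrarily close to unity, while its isolation increases without bound. For a slow, overdamped mechanical mode, both responses are reached from every initial state at every power. For any other mechanical mode, the forward response is the same and the instantaneous backward transmission still tends to zero with increasing power. This settles the two problems raised in Ref.~\cite{Xu} within the mean-field model used there.

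Three limitations remain. First, the results concern light incident from one side at a time, so the device does not protect a source against weak reflections that arrive while it is transmitting~\cite{Shi}. Second, the isolation grows slowly with power, and a Fano resonator gives a deeper null within its narrow window. Third, the range of a real device will be set by its balance, by the stability of the laser frequency, and by effects outside the model, such as absorption heating and nonlinear coupling at large displacement.

\begin{thebibliography}{99}
\bibitem{Aspelmeyer} M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. \textbf{86}, 1391 (2014).
\bibitem{Verhagen} E. Verhagen and A. Al\`u, Nat. Phys. \textbf{13}, 922 (2017).
\bibitem{Hafezi} M. Hafezi and P. Rabl, Opt. Express \textbf{20}, 7672 (2012).
\bibitem{Ruesink} F. Ruesink, M.-A. Miri, A. Al\`u, and E. Verhagen, Nat. Commun. \textbf{7}, 13662 (2016).
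\bibitem{Fang} K. Fang \textit{et al.}, Nat. Phys. \textbf{13}, 465 (2017).
\bibitem{Manipatruni} S. Manipatruni, J. T. Robinson, and M. Lipson, Phys. Rev. Lett. \textbf{102}, 213903 (2009).
\bibitem{Xu} X.-W. Xu, L. N. Song, Q. Zheng, Z. H. Wang, and Y. Li, Phys. Rev. A \textbf{98}, 063845 (2018); arXiv:1810.03122.
\bibitem{Song} L. N. Song, Q. Zheng, X.-W. Xu, C. Jiang, and Y. Li, Phys. Rev. A \textbf{100}, 043835 (2019).
\bibitem{Dong} Y. Dong, X.-Y. Huang, and G.-F. Zhang, arXiv:2601.12855.
\bibitem{Sounas} D. L. Sounas and A. Al\`u, Phys. Rev. B \textbf{97}, 115431 (2018).
\bibitem{MacKay} B. MacKay, A. Mohamed, A. Al\`u, and S. Barzanjeh, arXiv:2611.10915.
\bibitem{Soric} D. L. Sounas, J. Soric, and A. Al\`u, Nat. Electron. \textbf{1}, 113 (2018).
\bibitem{Yang} K. Y. Yang \textit{et al.}, Nat. Photonics \textbf{14}, 369 (2020); arXiv:1905.04818.
\bibitem{Tang} L. Tang, J. Tang, H. Wu, J. Zhang, M. Xiao, and K. Xia, Photonics Res. \textbf{9}, 1218 (2021).
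\bibitem{DelBino} L. Del Bino \textit{et al.}, Optica \textbf{5}, 279 (2018).
\bibitem{White} A. D. White \textit{et al.}, Nat. Photonics \textbf{17}, 143 (2023).
\bibitem{Singh} N. Singh and F. X. K\"artner, Opt. Express \textbf{30}, 5973 (2022).
\bibitem{Caves} C. M. Caves, Phys. Rev. Lett. \textbf{45}, 75 (1980).
\bibitem{Li} H. Li and M. Li, Nat. Nanotechnol. \textbf{9}, 913 (2014).
\bibitem{Gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Fernandes} D. E. Fernandes and M. G. Silveirinha, IEEE Antennas Wireless Propag. Lett. \textbf{17}, 1953 (2018).
\bibitem{Marquardt} F. Marquardt, J. G. E. Harris, and S. M. Girvin, Phys. Rev. Lett. \textbf{96}, 103901 (2006).
\bibitem{Khalil} H. K. Khalil, \textit{Nonlinear Systems}, 3rd ed. (Prentice Hall, 2002), Sec.~4.2.
\bibitem{Stein} E. M. Stein, \textit{Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.
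\bibitem{Shi} Y. Shi, Z. Yu, and S. Fan, Nat. Photonics \textbf{9}, 388 (2015).
\end{thebibliography}

\end{document}
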